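\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Hodge ideals of hyperplane arrangements via the \v{C}ech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks and Musta\c{t}\u{a} expressed the Hilbert series of all Hodge ideals of a central hyperplane arrangement through its Poincar\'e polynomial. We give a short proof of their formula. A linear dependence among the hyperplanes yields an exact \v{C}ech complex, which reduces the formula to a count of monomials. The same argument produces generators for the ideals.
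\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a reduced effective divisor on a smooth complex variety $X$. The sheaf $\cO_X(*D)$ of functions with poles along $D$ carries Saito's Hodge filtration \cite{Sai90}, and the \emph{Hodge ideals} $I_p(D)$ of Musta\c{t}\u{a} and Popa \cite{MP19} are defined by
$$F_p\cO_X(*D)=I_p(D)\cdot\cO_X\big((p+1)D\big)\quad\text{for}\quad p\geq 0.$$
When $D$ is a union of linear hyperplanes in a vector space, these are homogeneous ideals in a polynomial ring. The purpose of this note is to give a short proof of the following formula for their Hilbert series, due to Dirks and Musta\c{t}\u{a} \cite[Theorem~1.1]{DM}.

\begin{thm}\label{thm_main}
Let $\cA$ be a set of $d$ linear hyperplanes in $V=\C^n$, with Poincar\'e polynomial $\pi(\cA,x)$, and let $D_{\cA}$ be their sum. Then
$$\sum_{p\geq 0}H_{I_p(D_{\cA})}(t)\,y^p=\frac{t^d}{(1-t)^n(1-t^dy)}\cdot\pi\left(\cA,\frac{1-t}{t(1-t^{d-1}y)}\right).$$
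\end{thm}

The proof in \cite{DM} goes through a formula for arbitrary divisors in equivariant $K$-theory. It uses motivic Chern classes, the equivariant derived category of mixed Hodge modules, and the compatibility of the graded de Rham complex with duality and with proper direct images.

The proof given here needs none of these. If the hyperplanes are independent, we count monomials. If they are dependent, each side of the formula is determined by its values on proper subarrangements, through the same inclusion--exclusion relation. From Hodge theory we use only the functoriality of the Hodge filtration, the strictness of morphisms, and the description of the filtration for coordinate hyperplanes. The argument also determines the ideals themselves.

\begin{cor}\label{cor_gen}
Let $\ell_1,\ldots,\ell_d$ be linear forms defining the hyperplanes of $\cA$. The ideal $I_p(D_{\cA})$ is generated by the products
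$$\prod_{i\in J}\ell_i^{\,p-a_i}\cdot\prod_{i\notin J}\ell_i^{\,p+1},$$
where $(\ell_i)_{i\in J}$ is linearly independent and the $a_i$ are nonnegative integers with $\sum_{i\in J}a_i\leq p$.
\end{cor}

Several ingredients have precedents. The closest is Walther's inclusion--exclusion formula, over subarrangements, for the length of the $\cD_V$-module $\cO_V(*D_{\cA})$ \cite{Wal}; see \cite{Oaku} and \cite{BG} for the fact that this length is $\pi(\cA,1)$. \v{C}ech complexes of localizations are used in \cite{MP22} to study the Hodge filtration on local cohomology. A monomial count for independent hyperplanes appears in \cite[Section~7]{DM} as a check on the theorem. Our observation is that this special case implies the general one.

There are also related computations for other filtrations. Horiuchi and Terao \cite{HT} obtained a formula of the same shape for the filtration by degrees of numerators and denominators. The weight filtration can be described through the intersection lattice; see for example \cite{LY}. One could approach Theorem~\ref{thm_main} from that description, or by deletion--restriction. Both routes involve Hodge modules supported on proper subspaces, and so require keeping track of filtered direct images, Tate twists and gradings. In the proof below, every module is a direct sum of modules of rational functions on $V$, and every map is built from inclusions.

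Section~2 contains the two lemmas on the Hodge filtration. In Section~3 we compare with the Poincar\'e polynomial and prove Theorem~\ref{thm_main} and Corollary~\ref{cor_gen}. The remaining sections are not needed for these results. Section~4 shows that the formula of \cite{DM} for arbitrary divisors can also be obtained without equivariant Hodge modules, and Section~5 works out an example.

\section{The Hodge filtration and the \v{C}ech complex}

We first fix notation. Let $S$ be the ring of polynomial functions on $V$, with its usual grading, and let $\ell_1,\ldots,\ell_d\in S$ be linear forms defining the hyperplanes of $\cA$. We allow $d=0$. For $J\subseteq[d]=\{1,\ldots,d\}$, let $\cA_J$ be the corresponding subarrangement, let $j_J\colon U_J\hookrightarrow V$ be the inclusion of its complement, and put
$$R_J=\cO(U_J)=S[\ell_i^{-1}\mid i\in J].$$
Since $V$ is affine, we identify quasi-coherent sheaves with their modules of global sections. The Hodge filtration $F_\bullet R_J$ is defined by viewing $R_J$ as the left $\cD_V$-module underlying the mixed Hodge module $M_J=(j_J)_*\Q^H_{U_J}[n]$. We use three standard facts.

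\begin{enumerate}
\item[(H1)] Mixed Hodge modules on $V$ form an abelian category, and their morphisms are strict: the underlying map $u\colon M\to N$ of filtered $\cD_V$-modules satisfies $u(F_pM)=u(M)\cap F_pN$ for all $p$. See \cite[Proposition~5.1.14]{Sai88} or \cite[Section~8.3.3]{HTT}.
\item[(H2)] For $J\subseteq K$, the inclusion $R_J\subseteq R_K$ underlies a morphism $M_J\to M_K$. It is obtained by applying $(j_J)_*$ to the adjunction morphism for the open embedding $U_K\hookrightarrow U_J$. See \cite[Section~4]{Sai90}.
\item[(H3)] If $(\ell_i)_{i\in J}$ is linearly independent, then $F_pR_J=F_p\cD_V\cdot\prod_{i\in J}\ell_i^{-1}$, where $F_p\cD_V$ consists of the operators of order at most $p$. See \cite[Section~8]{MP19}. Equivalently, $F_pR_J$ is generated over $S$ by the fractions $\prod_{i\in J}\ell_i^{-a_i-1}$ with $a_i\geq 0$ and $\sum_{i\in J} a_i\leq p$.
\end{enumerate}

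Each $F_pR_J$ is a finitely generated $S$-module. It is a graded submodule of $R_J$, because the dilations of $V$ preserve $U_J$ and hence the Hodge filtration. Writing $H_M(t)=\sum_m\dim_{\C}(M_m)t^m$, we define the following elements of $\Z((t))[[y]]$:
$$h(\cA_J)=(1-t)^n(1-y)\sum_{p\geq0}H_{F_pR_J}(t)\,y^p\qquad\text{and}\qquad z=\frac{1-t}{t-y}.$$
We will show that $h(\cA)=\pi(\cA,z)$.

\begin{lem}\label{lem_indep}
If $\ell_1,\ldots,\ell_d$ are linearly independent, then $h(\cA)=(1+z)^d$.
\end{lem}

\begin{proof}
Choose coordinates with $x_i=\ell_i$ for $i\leq d$. The monomials $x^b$ with $b\in\Z^d\times\Z_{\geq0}^{n-d}$ form a basis of $R_{[d]}$. By (H3), the subspace $F_pR_{[d]}$ is spanned by those for which
$$w(b):=\sum_{i=1}^d\max\{-b_i-1,0\}\leq p.$$
Thus $x^b$ contributes $t^{b_1+\cdots+b_n}y^{w(b)}/(1-y)$ to $\sum_pH_{F_pR_{[d]}}(t)y^p$. The sum over $b$ factors over the coordinates, and we get
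$$h(\cA)=(1-t)^n\Big(\sum_{m\geq0}t^m\Big)^{n-d}\Big(\sum_{m\geq 0}t^m+\sum_{m\geq0}t^{-m-1}y^m\Big)^d=\Big(1+\frac{1-t}{t-y}\Big)^d.$$
\end{proof}

\begin{lem}\label{lem_dep}
If $\ell_d$ is a linear combination of $\ell_1,\ldots,\ell_{d-1}$, then
$$\sum_{d\in J\subseteq[d]}(-1)^{|J|}h(\cA_J)=0.$$
Moreover, $F_pR_{[d]}=\sum_{i<d}F_pR_{[d]\smallsetminus\{i\}}$ for every $p$.
\end{lem}

\begin{proof}
Consider the \v{C}ech complex of the ring $R_{\{d\}}=S[\ell_d^{-1}]$ with respect to $\ell_1,\ldots,\ell_{d-1}$:
$$0\to C^1\xrightarrow{\ \partial\ }C^2\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }C^d\to0,\qquad C^k=\bigoplus_{d\in J,\ |J|=k}R_J.$$
The components of $\partial$ are the inclusions $R_J\subseteq R_{J\cup\{i\}}$, with the usual signs. After inverting any $\ell_i$ with $i<d$, this complex becomes the cone of an isomorphism, hence exact. By hypothesis, these $\ell_i$ generate the unit ideal of $R_{\{d\}}$. Therefore $C^\bullet$ is exact.

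By (H2), each $\partial$ underlies a morphism between direct sums of the $M_J$. It is thus strict by (H1), so that
$$\ker(\partial)\cap F_pC^k=\partial(C^{k-1})\cap F_pC^k=\partial(F_pC^{k-1}).$$
In other words, $F_pC^\bullet$ is exact for every $p$. Its differentials preserve degrees, so the alternating sum of the Hilbert series of its terms is zero. This gives the first assertion. The second is the surjectivity of $F_pC^{d-1}\to F_pC^d$.
\end{proof}

\section{The comparison with the Poincar\'e polynomial}

We recall the definition of the Poincar\'e polynomial from \cite[Chapter~2]{OT}. For $K\subseteq[d]$, let $W_K=\bigcap_{i\in K}\ker(\ell_i)$, with $W_\emptyset=V$, and let $L$ be the set of these subspaces. The M\"obius function $\mu\colon L\to\Z$ is determined by requiring that $\sum_{W'\supseteq W}\mu(W')$ be $1$ for $W=V$ and $0$ for every other $W\in L$. One then puts $\pi(\cA,x)=\sum_{W\in L}\mu(W)(-x)^{\codim W}$.

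The function $W\mapsto\sum_{K:\,W_K=W}(-1)^{|K|}$ meets this requirement. Indeed, its sum over all $W'\supseteq W$ is the sum of $(-1)^{|K|}$ over the subsets $K$ of $\{i\mid W\subseteq\ker(\ell_i)\}$, and this set is empty only for $W=V$. We obtain Whitney's classical formula
\begin{equation}\label{eq_Whitney}
\pi(\cA,x)=\sum_{K\subseteq[d]}(-1)^{|K|}(-x)^{\codim W_K}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We show that $h(\cA)=\pi(\cA,z)$ by induction on $d$. Suppose first that the $\ell_i$ are linearly independent, which includes the case $d=0$. Then $\codim W_K=|K|$ for all $K$, so (\ref{eq_Whitney}) gives $\pi(\cA,z)=(1+z)^d$. This equals $h(\cA)$ by Lemma~\ref{lem_indep}.

Otherwise, after renumbering, $\ell_d$ is a linear combination of the other forms. Applying (\ref{eq_Whitney}) to each $\cA_J$ gives
$$\sum_{d\in J\subseteq[d]}(-1)^{|J|}\pi(\cA_J,z)=\sum_{K\subseteq[d]}(-1)^{|K|}(-z)^{\codim W_K}\sum_{K\cup\{d\}\subseteq J\subseteq[d]}(-1)^{|J|}.$$
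The inner sum vanishes unless $K=[d-1]$ or $K=[d]$. These two terms cancel, because $W_{[d-1]}=W_{[d]}$. Hence the $\pi(\cA_J,z)$ satisfy the relation proved for the $h(\cA_J)$ in Lemma~\ref{lem_dep}. In the two relations, the terms with $J\neq[d]$ agree by induction, and therefore $h(\cA)=\pi(\cA,z)$.

We have shown that
$$\sum_{p\geq0}H_{F_pR_{[d]}}(t)\,y^p=\frac{1}{(1-t)^n(1-y)}\cdot\pi\left(\cA,\frac{1-t}{t-y}\right).$$
Since $I_p(D_{\cA})=(\ell_1\cdots\ell_d)^{p+1}F_pR_{[d]}$, we have $H_{I_p(D_{\cA})}(t)=t^{d(p+1)}H_{F_pR_{[d]}}(t)$. The theorem follows on substituting $t^dy$ for $y$ and multiplying by $t^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_gen}]
By (H2), every $F_pR_J$ is contained in $F_pR_{[d]}$. The second assertion of Lemma~\ref{lem_dep} and induction on $d$ then show that $F_pR_{[d]}$ is the sum of those $F_pR_J$ for which $(\ell_i)_{i\in J}$ is linearly independent. It remains to multiply the generators in (H3) by $(\ell_1\cdots\ell_d)^{p+1}$.
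\end{proof}

\section{The case of arbitrary divisors}

For completeness, we also derive the general formula from which Theorem~\ref{thm_main} is deduced in \cite{DM}. We compute both sides on one log resolution. Computing motivic Chern classes by logarithmic forms is a known technique (see for example \cite{Sch}). The only point here is that it avoids equivariant Hodge modules and their duality.

Let a linear algebraic group $G$ act on a smooth irreducible variety $X$ of dimension $n$, preserving a reduced effective divisor $D$ with complement $U$. Let $K_0^G(X)$ be the Grothendieck group of equivariant coherent sheaves. The equivariant motivic Chern class (see \cite{BSY}, \cite{AMSS}, \cite{FRW}) attaches to each equivariant morphism $g\colon Z\to X$ an element $mC^G_y(Z\to X)$ of $K_0^G(X)[y]$. It is additive over decompositions of $Z$ into invariant locally closed subsets, and it equals $\sum_qg_*[\Omega_Z^q]y^q$ when $Z$ is smooth and $g$ is proper. Write
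$$mC_y^G(U\hookrightarrow X)=\sum_qm_qy^q\qquad\text{and}\qquad a=[\cO_X(-D)],$$
and define $\delta\colon K_0^G(X)\to K_0^G(X)$ by $\delta[\cF]=\sum_i(-1)^i[\mathcal{E}xt^i(\cF,\omega_X)]$.

\begin{thm}[{\cite[Theorem~4.3]{DM}}]\label{thm_general}
In $K_0^G(X)[[y]]$ we have
$$\sum_{p\geq0}[I_p(D)]y^p=\frac{a\,[\omega_X^{-1}]}{1-ay}\cdot\Big(\sum_{k\geq0}[\Sym^kT_X](ay)^k\Big)\cdot\Big(\sum_q(-ay)^q\,\delta(m_q)\Big).$$
\end{thm}

In the notation of \cite{DM}, the last two factors are $s_{-ay}(T_X)$ and $(-1)^n\varphi\big(mC^G_{-a^{-1}y^{-1}}(U\hookrightarrow X)\big)$.

\begin{proof}
Choose an equivariant log resolution $g\colon Y\to X$ of $(X,D)$ that is an isomorphism over $U$, and put $E=(g^*D)_{\rm red}$. After blowing up the strata of $E$ in order of increasing dimension, we may write $E=E_1+\cdots+E_s$ with each $E_i$ smooth and invariant, though possibly disconnected. Put $E_I=\bigcap_{i\in I}E_i$, with $E_\emptyset=Y$. By inclusion--exclusion, $m_q=\sum_I(-1)^{|I|}g_*[\Omega^q_{E_I}]$. The standard exact sequence given by restriction of forms,
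$$0\to\Omega_Y^q(\log E)(-E)\to\Omega_Y^q\to\bigoplus_{|I|=1}\Omega^q_{E_I}\to\bigoplus_{|I|=2}\Omega^q_{E_I}\to\cdots,$$
turns this into $m_q=g_*[\Omega_Y^q(\log E)(-E)]$. The wedge product is a perfect pairing of $\Omega_Y^q(\log E)(-E)$ with $\Omega_Y^{n-q}(\log E)$, with values in $\omega_Y$. Equivariant Grothendieck duality \cite[Theorem~25.2]{Has} gives $Rg_*R\mathcal{H}om(-,\omega_Y)\simeq R\mathcal{H}om(Rg_*(-),\omega_X)$. Hence
\begin{equation}\label{eq_dual}
\delta(m_q)=g_*[\Omega_Y^{n-q}(\log E)].
\end{equation}

We now use the birational description of the Hodge filtration \cite[Sections~3, 9 and 12]{MP19}. There are canonical complexes $0=B_{-1}\subseteq B_0\subseteq B_1\subseteq\cdots$ on $Y$, with terms
$$B_p^{-q}=\Omega_Y^{n-q}(\log E)\otimes g^*F_{p-q}\cD_X\quad\text{for}\quad 0\leq q\leq n,$$
such that $R^ig_*B_p=0$ for $i\neq0$ and $R^0g_*B_p\simeq\omega_X\otimes F_p\cO_X(*D)$. These isomorphisms are compatible with the inclusions. They are canonical, so they commute with the action of $G$.

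It follows that $B_p/B_{p-1}$ has direct image $\omega_X\otimes\Gr^F_p\cO_X(*D)$ in degree $0$, and zero in all other degrees. This quotient is a complex of equivariant vector bundles, with terms $\Omega_Y^{n-q}(\log E)\otimes g^*\Sym^{p-q}T_X$ and Koszul differential induced by $T_Y(-\log E)\to g^*T_X$. The projection formula and (\ref{eq_dual}) now give
$$[\omega_X]\cdot[\Gr_p^F\cO_X(*D)]=\sum_{q=0}^{p}(-1)^q[\Sym^{p-q}T_X]\cdot\delta(m_q).$$
Finally, $[I_p(D)]=a^{p+1}\sum_{k=0}^p[\Gr^F_k\cO_X(*D)]$, so that
$$\sum_{p\geq0}[I_p(D)]y^p=\frac{a}{1-ay}\sum_{p\geq0}(ay)^p[\Gr^F_p\cO_X(*D)].$$
Combining the last two displayed formulas proves the theorem.
\end{proof}

\section{An example: three lines in the plane}

Take $n=2$ and $\ell_1=x_1$, $\ell_2=x_2$, $\ell_3=x_1+x_2$. The exact complex in the proof of Lemma~\ref{lem_dep} is
$$0\to F_pR_{\{3\}}\to F_pR_{\{1,3\}}\oplus F_pR_{\{2,3\}}\to F_pR_{\{1,2,3\}}\to0.$$
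By Lemma~\ref{lem_indep}, we get $h(\cA)=2(1+z)^2-(1+z)=1+3z+2z^2$, which is indeed $\pi(\cA,z)$. Therefore
$$\sum_{p\geq0}H_{I_p(D_{\cA})}(t)\,y^p=\frac{t(2-t-t^3y)}{(1-t)^2(1-t^2y)^2}=\sum_{p\geq0}\frac{(2p+2)t^{2p+1}-(2p+1)t^{2p+2}}{(1-t)^2}\,y^p.$$
The coefficient of $y^p$ is $\sum_{m\geq 2p+1}(m+1)t^m$, so $I_p(D_{\cA})=(x_1,x_2)^{2p+1}$ for all $p\geq0$.

\end{document}
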